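\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lagr}{{\mathcal L}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\ap}{\boldsymbol\alpha\cdot\mathbf p}

\begin{document}
\title{{\bf The NJL model and strangelets\\ of any size and shape}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite strangelets are studied in the three-flavour Nambu--Jona-Lasinio model, with position-dependent mean fields and the full Dirac sea. We prove that the energy of a strangelet exceeds that of a non-strange state with the same light quarks by at least a fixed amount $\mu$ per strange quark. This holds for every baryon number, shape and repulsive vector coupling. For three standard parameter sets $\mu=369$, $375$ and $322$~MeV. If strange quarks pair, in any pattern and with a diquark coupling up to its Fierz value, the first two sets give $312$ and $314$~MeV. Without the 6-fermion term, $\mu$ can be taken up to half the $\eta_s$ mass for all parameter values. Whenever $3\mu>930$~MeV, a strangelet can be absolutely stable only if non-strange matter is bound more tightly still. Kaon condensation is not included, and with the 6-fermion term a sign condition is imposed on the light condensates.
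\end{abstract}

\newpage

Strangelets have been sought in heavy ion collisions because they might be long-lived \cite{chin,greiner}, or even more tightly bound than nuclei \cite{bodmer,witten}. The second possibility requires three-flavour matter to lie below 930~MeV per baryon while two-flavour matter lies above it, and the bag model has a window of parameters where this happens \cite{farhi}. A strangelet made in the laboratory would be small, so that its surface and its shell structure matter \cite{gilson}.

In the Nambu--Jona-Lasinio (NJL) model, Buballa and Oertel found no absolutely stable strange matter \cite{bo}. Ratti \cite{ratti} found that for three parameter sets, with or without vector repulsion, it lies above the hyperon masses of the same model. Related results are given in Refs.~\cite{mishustin,buballa,mir} and, for a meson model, in Ref.~\cite{holdom}. These are numerical studies of uniform matter, and it is not evident that their conclusions carry over to droplets or to paired states. Finite size has been treated by imposing a spherical cavity with a smoothed density of states \cite{kh,kiriyama,yasui}. In this way Yasui, Hosaka and Toki found strangelets to be \emph{lighter} than $ud$ droplets for baryon numbers $A<2\times10^3$ \cite{yasui}. Kiriyama found absolutely stable colour-flavour locked (CFL) strangelets for massless quarks and strong pairing \cite{kiriyama}. Absolutely stable CFL matter has also been obtained with the vacuum pressure as a free parameter \cite{yuan}.

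Here we replace the search for minima by an inequality. It covers the uniform states of Ref.~\cite{ratti} together with droplets, crystals and paired states, with no cavity and no expansion in the inverse radius. As far as we know, no such bound was available. The strangelet is compared with non-strange matter, which is the comparison that decides absolute stability.

We take the Lagrangian of Ref.~\cite{ratti} and add the scalar diquark channel:
\begin{align}
\Lagr={}&\bar\psi(i\gamma^\mu\partial_\mu-\hat m)\psi
+\frac G2\sum_{k=0}^8\left[(\bar\psi\lambda_k\psi)^2+(\bar\psi i\gamma_5\lambda_k\psi)^2\right]+\Lagr_V\nonumber\\
&-K\left[\det\bar\psi_i(1+\gamma_5)\psi_j+\det\bar\psi_i(1-\gamma_5)\psi_j\right]
+G_D\!\!\sum_{k,l=2,5,7}\!\!\left|\psi^TCi\gamma_5\lambda_k\lambda^c_l\psi\right|^2 .
\end{align}
The matrices $\lambda_k$ act on flavour and $\lambda_l^c$ on colour. We assume $G,m_s>0$ and $K,G_V,G_D\ge0$. The Fierz transformation of one-gluon exchange gives $G_D=3G/8$, that is, $3/4$ of the coefficient $G/2$ \cite{buballa,kiriyama}. As in Ref.~\cite{ratti}, the vector term $\Lagr_V$ contributes $G_V\sum_i\langle\psi_i^\dagger\psi_i\rangle^2$ to the mean field energy density, and gauge fields are neglected.

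The quarks are placed in a periodic box of volume $V$, and only the modes with $|\mathbf p|\le\Lambda$ are kept. We set $\Lambda=1$. Let $P$ be the projector on these modes and $n_0V$ the number of allowed momenta. A bar denotes the average over them. For $V\to\infty$,
\begin{equation}
n_0\to\frac1{6\pi^2},\qquad \overline f\to3\int_0^1\dd p\,p^2f(p),\qquad g\equiv12Gn_0\to\frac{2G}{\pi^2}.
\label{limits}
\end{equation}
Let $\delta_x$ be the projected delta function at $x$, normalized to one. For an operator $O$ on the states of one flavour we define the local average
\begin{equation}
[O]_x=\frac{\tr O(x,x)}{12n_0}=\frac1{12}\sum_e(\delta_xe,O\,\delta_xe),
\end{equation}
where $e$ runs over an orthonormal basis of the 12 Dirac and colour components.

The strange quarks, sea included, are described by a density matrix $0\le\gamma\le1$. With $X=\gamma-\frac12$ and $\Gamma=i\beta\gamma_5$, their scalar, pseudoscalar and number densities are
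\begin{equation}
\sigma=-12n_0[\beta X]_x,\qquad\eta=-12n_0[\Gamma X]_x,\qquad n=12n_0[X]_x,
\end{equation}
and their net number is $N_s=\Tr X$. Pairing with the light quarks $\psi_\ell=(u,d)$ is described by the operator $F$ with kernel $\langle\psi_\ell(y)s(x)\rangle$. The Pauli principle implies \cite{bls}
\begin{equation}
FF^\dagger\le\gamma-\gamma^2 .
\label{pauli}
\end{equation}
The six diquark condensates that contain a strange quark are $\Delta_\nu(x)=2\tr R_\nu F(x,x)$. Here $R_\nu$ is the light--strange block of $Ci\gamma_5\lambda_k\lambda_l^c$, with $\nu=(k,l)$ and $k=5,7$.

The light condensates form the $2\times2$ matrix $\Phi_{ij}(x)=-\langle\bar\psi_i(1+\gamma_5)\psi_j\rangle$. We call a state \emph{admissible} if it meets two conditions.
\begin{enumerate}
\item The density matrix does not mix $s$ with $u$ or $d$, so that there is no kaon condensate. This is automatic for a state of definite strangeness.
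\item If $K>0$, then $\det\Phi(x)$ is real and non-negative. This holds for scalar $u$ and $d$ condensates with the same local sign. It also holds for any field $\Phi=\sigma_\ell+i\boldsymbol\tau\cdot\boldsymbol\pi$, such as a hedgehog or a chiral spiral.
\end{enumerate}
The light state is otherwise arbitrary, and $ud$ pairing is allowed. The mean field (Hartree--Bogoliubov) energy of an admissible state is
\begin{equation}
E=E_\ell+\Tr(\ap\,X)+\int\dd^3x\Big\{-J\sigma-G(\sigma^2+\eta^2)+G_Vn^2-G_D\sum_\nu|\Delta_\nu|^2\Big\},
\label{energy}
\end{equation}
where
\begin{equation}
J(x)=m_s+2K\det\Phi(x).
\end{equation}
The term $E_\ell$ contains everything that depends on the light quarks alone, and the constant that makes the vacuum energy vanish. For self-consistent uniform unpaired matter, Eq.~(\ref{energy}) gives the energy density of Ref.~\cite{ratti}.

The cut-off bounds $J$. For unit flavour vectors $v,v'$, the number ${\rm Re}\,v^\dagger\Phi v'$ is the local density of a Hermitian matrix whose non-zero eigenvalues are $\pm1$, each occurring six times. It is therefore at most $6n_0$. Hence $\|\Phi\|\le6n_0$ and
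\begin{equation}
J_-\le J(x)\le J_+,\qquad J_-=m_s,\qquad J_+=m_s+2K(6n_0)^2\to m_s+\frac{2K}{\pi^4}.
\end{equation}

To state the result, we associate with three numbers $0<\mu<a<b$ the quantities
\begin{gather}
L=\frac{b-a}2+\sqrt{1+\frac{(a+b)^2}4},\qquad\kappa=1-\frac{(b-a)^2}{b^2-\mu^2},\qquad k=\sqrt{\frac{a^2-\mu^2}\kappa},\nonumber\\
u_-=\frac{84}{85}\,\frac a{\sqrt{a^2+83/153}},\qquad u_+=1-\frac{3/5-(L-a)^2/4}{L(L+a)},\label{defs}\\
t=\overline{(a^2-\mu^2+\kappa p^2)^{-1}}=\frac3\kappa\Big(1-k\arctan\frac1k\Big).\nonumber
\end{gather}

\medskip\noindent{\bf Theorem 1.} {\it Suppose that
\begin{equation}
a(b-a)<\frac{83}{153},\qquad a<J_-+gu_-,\qquad b>J_++gu_+ .
\label{cond0}
\end{equation}
In every sufficiently large box, each admissible state has a non-strange partner, with the same light state and with $n(x)\equiv0$, whose energy $E_*$ satisfies
\begin{equation}
E\ \ge\ E_*+\mu N_s+G_V\int\dd^3x\,n^2
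\label{main}
\end{equation}
in either of the following cases:
\begin{align}
\text{\rm(a)}\quad&\text{all }\Delta_\nu=0\quad\text{and}\quad g\,(1.01\,\mu t+0.21/\mu)<1;\label{conda}\\
\text{\rm(b)}\quad&G_D\le3G/8\quad\text{and}\quad g\sqrt{t+\mu^2t^2}<1.\label{condb}
\end{align}
The required size of the box does not depend on the state.}

\medskip
The partner is obtained by replacing the strange quarks with a Dirac sea polarized by $J(x)$. We first control this sea point by point, and then show that no other strange state has a lower value of $E-\mu N_s$. The construction is analogous to that of the polarized vacuum of QED by Hainzl, Lewin and S\'er\'e \cite{hls}. There the direct interaction is repulsive, whereas here it is attractive and the energy is not convex. The first estimate below starts from the positivity of the quark propagator used by Vafa and Witten \cite{vw}.

We write the proof with the limiting values (\ref{limits}) of the momentum averages. In a finite box the same steps hold with the corresponding sums. Conditions (\ref{cond0}), (\ref{conda}) and (\ref{condb}) contain strict inequalities between these averages, so they remain valid for large $V$.

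\medskip\noindent{\bf Lemma 1.} {\it Let $a\le S(x)\le b$ with $a(b-a)\le83/153$. Put $h=P(\ap+\beta S)P$ and $U={\rm sgn}\,h$. Then $|h|\ge a$ and, at every point $x$,}
\begin{equation}
u_-\le[\beta U]_x\le u_+,\qquad[(h^2-\mu^2)^{-1}]_x\le t .
\label{local}
\end{equation}

\noindent{\it Proof.} We write $S$ also for the operator $PSP$. It obeys $a\le S\le b$ and commutes with the Dirac matrices. Since $\beta h+h\beta=2S$, every eigenvalue of $h$ has modulus at least $a$. The matrix $\Gamma$ anticommutes with $h$ and with $\beta$, so it is enough to bound the expectation values in the vectors $\delta=\delta_xe$ with $\beta e=e$. For a positive operator $Y$ we shall use
\begin{equation}
(\delta,Y^{-1}\delta)=\max_\varphi\,\{2{\rm Re}(\delta,\varphi)-(\varphi,Y\varphi)\}.
\label{var}
\end{equation}

For the lower bound on $[\beta U]_x$, note that $B=(\ap-i\omega)\beta$ is anti-Hermitian and that $\beta(h-i\omega)^{-1}=(S+B)^{-1}$. The Hermitian part of this operator is $(S+B^\dagger S^{-1}B)^{-1}$. Integrating over real $\omega$ gives
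\[
(\delta,\beta U\delta)=\frac1\pi\int_{-\infty}^\infty\dd\omega\,\big(\delta,(S+B^\dagger S^{-1}B)^{-1}\delta\big).
\]
In Eq.~(\ref{var}) we insert $\varphi=zf\delta/(\omega^2+\Omega^2)$, with $z$ real and $f=1-p^2/3$. We have $\overline f=4/5$, $\overline{f^2}=68/105$ and $\overline{p^2f^2}=332/945$, and we choose
\[
\Omega^2=a^2+\overline{p^2f^2}\big/\overline{f^2}=a^2+83/153 .
\]
The terms odd in $\omega$ integrate to zero. Using $S^{-1}\le1/a$ in the kinetic term, we find
\[
(\delta,\beta U\delta)\ge\frac{2z\overline f}\Omega-\frac{z^2}{2\Omega^3}\left\{\big(f\delta,(S+\Omega^2S^{-1})f\delta\big)+\frac{\overline{p^2f^2}}a\right\}.
\]
Because $ab\le\Omega^2$, the function $y+\Omega^2/y$ takes its maximum on $[a,b]$ at $y=a$. The braces are thus at most $2\Omega^2\overline{f^2}/a$. The best choice of $z$ gives $a\overline f^{\,2}/(\Omega\overline{f^2})=u_-$.

For the upper bound we use the Dirac representation
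\[
h=\begin{pmatrix}S&T\\T&-S\end{pmatrix},\qquad T=\boldsymbol\sigma\cdot\mathbf p,\qquad\|T\|\le1 .
\]
The upper component $\varphi$ of an eigenvector with eigenvalue $\lambda>0$ is non-zero and satisfies $(\lambda-S)\varphi=T(\lambda+S)^{-1}T\varphi$. Hence $\lambda-b\le1/(\lambda+a)$, which means $\lambda\le L$. The spectrum is symmetric, so it lies in $[-L,-a]\cup[a,L]$.

The polynomial $q(\lambda)=(\lambda-a)(\lambda-L)$ is non-positive on $[a,L]$ and at most $2L(L+a)$ on $[-L,-a]$. If $w$ is the weight of the negative spectrum in $\delta$, it follows that
\[
2L(L+a)\,w\ge(\delta,q(h)\delta)=\overline{p^2}+(\delta,q(S)\delta)\ge\frac35-\frac{(L-a)^2}4 .
\]
Therefore $(\delta,\beta U\delta)=1-2w\le u_+$.

For the last estimate put $r=S-a$. The diagonal blocks of $h^2$ are $S^2+p^2$, and its upper right block is $rT-Tr$. Let $\varphi$ and $\chi$ be the upper and lower components of a vector $\Psi$. Then
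\begin{align*}
2|(r\varphi,T\chi)|&\le\|r\varphi\|^2+\|T\chi\|^2,\\
2|(T\varphi,r\chi)|&\le(1-\kappa)\|T\varphi\|^2+(1-\kappa)^{-1}\|r\chi\|^2 .
\end{align*}
Moreover $S^2\ge a^2+r^2$. We also have $r^2\le(1-\kappa)(S^2-\mu^2)$, because $(y-a)^2/(y^2-\mu^2)$ increases on $[a,b]$. Together these inequalities give
\[
\big(\Psi,(h^2-\mu^2)\Psi\big)\ge\big(\varphi,(a^2-\mu^2+\kappa p^2)\varphi\big).
\]
Since $\delta$ has only upper components, Eq.~(\ref{var}) yields $(\delta,(h^2-\mu^2)^{-1}\delta)\le t$. \hfill$\Box$

\medskip
We can now construct the partner. The filled sea of $h$ has $X_*=-U/2$ and $\sigma_*=6n_0[\beta U]_x$. It is self-consistent if $S$ solves the gap equation
\begin{equation}
S(x)=J(x)+2G\sigma_*(x)=J(x)+g[\beta U]_x .
\label{gap}
\end{equation}
Consider the functions $S$ with $a\le S\le b$ for which $S-J$ is a real trigonometric polynomial with wave vectors of modulus at most 2. They form a compact convex set of finite dimension. By Lemma 1 and conditions (\ref{cond0}), the right-hand side of Eq.~(\ref{gap}) sends every function with values in $[a,b]$ into this set. In particular the set is not empty. The map is continuous because $|h|\ge a$, so Brouwer's theorem provides a solution.

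From now on $h$ refers to this solution. The partner is the product of the given light state and the sea $X_*$. It has no strange pairs, and $n_*=\eta_*=0$ everywhere because $\Gamma$ anticommutes with $U$.

\medskip\noindent{\bf Lemma 2.} {\it Let $S$ solve Eq.~(\ref{gap}), with $|h|>\mu>0$. For $y>\mu$ define
\begin{equation}
c(y)=\max\left\{\frac1y,\frac1{2(y-\mu)}\right\},\qquad\tilde c(y)=\frac y{y^2-\mu^2}.
\end{equation}
Inequality (\ref{main}) holds if all $\Delta_\nu=0$ and $g[c(|h|)]_x\le1$ for all $x$. It also holds if $G_D\le3G/8$ and $g[\tilde c(|h|)]_x\le1$ for all $x$.}

\medskip\noindent{\it Proof.} Put
\[
Q=X-X_*,\qquad Z=\int\dd^3x\,\{(\sigma-\sigma_*)^2+\eta^2\},\qquad Z_D=\int\dd^3x\sum_\nu|\Delta_\nu|^2 .
\]
Equations (\ref{energy}) and (\ref{gap}) give the identity
\begin{equation}
E-E_*-\mu N_s-G_V\int\dd^3x\,n^2=\Tr(h-\mu)Q-GZ-G_DZ_D .
\label{diff}
\end{equation}
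We must show that its right-hand side is non-negative. Let $W=-2GP\{\beta(\sigma-\sigma_*)+\Gamma\eta\}P$. Since $\beta$ and $\Gamma$ anticommute and $P\le1$, for any positive operator $Y$ we have
\begin{equation}
\Tr WQ=2GZ,\qquad\Tr YW^2\le4GZ\,g\max_x[Y]_x .
\label{W}
\end{equation}

Suppose first that $Z_D=0$. Charge conjugation reverses the sign of $h-W$, whose spectrum is therefore symmetric. Using $\|X\|\le\frac12$,
\begin{equation}
\Tr(h-W-\mu)X\ge-\tfrac12\Tr|h-W-\mu|=-\tfrac12\Tr\max\{|h-W|,\mu\}.
\label{sym}
\end{equation}
For real $\epsilon$ and $|\lambda|>\mu$,
\begin{equation}
\max\{|\epsilon|,\mu\}\le|\lambda|+(\epsilon-\lambda)\,{\rm sgn}\lambda+\tfrac12c(|\lambda|)(\epsilon-\lambda)^2 .
\label{parab}
\end{equation}
Indeed, for $\lambda>0$ the right-hand side is at least $\epsilon$. It is at least $-\epsilon$ because $c\ge1/\lambda$, and its minimum $\lambda-1/(2c)$ is at least $\mu$. The case $\lambda<0$ follows by reflection.

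As in the proof of Klein's trace inequality, we substitute $h-W$ for $\epsilon$ in Eq.~(\ref{parab}). We take the expectation value in an eigenvector of $h$ with eigenvalue $\lambda$, and sum over the eigenvectors:
\[
\Tr\max\{|h-W|,\mu\}\le\Tr|h|-\Tr UW+\tfrac12\Tr c(|h|)W^2 .
\]
Combined with Eqs.~(\ref{sym}) and (\ref{W}), this gives
\[
\Tr(h-\mu)Q\ge\Tr WQ-\tfrac14\Tr c(|h|)W^2\ge GZ,
\]
which proves the first statement.

For the second statement put $Y=|h-\mu|$, and let $Q_{++}$ and $Q_{--}$ be the blocks of $Q$ in the positive and negative spectral subspaces of $h$. The identity $Q_{++}-Q_{--}=Q^2+\gamma-\gamma^2$, familiar from Ref.~\cite{bbhs}, and Eq.~(\ref{pauli}) give
\begin{equation}
\Tr(h-\mu)Q=\Tr Y(Q_{++}-Q_{--})\ge\Tr YQ^2+\Tr YFF^\dagger .
\label{budget}
\end{equation}
The first term will compensate $GZ$ and the second $G_DZ_D$. We have $Y^{-1}=(|h|+\mu U)/(h^2-\mu^2)$. The part containing $U$ anticommutes with $\Gamma$ and has zero local average. Thus $[Y^{-1}]_x=[\tilde c(|h|)]_x\le1/g$.

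By the Cauchy--Schwarz inequality and Eq.~(\ref{W}),
\[
(2GZ)^2\le\Tr Y^{-1}W^2\;\Tr YQ^2\le4GZ\,\Tr YQ^2,
\]
so that $GZ\le\Tr YQ^2$.

Next put $R=P\sum_\nu\Delta_\nu^*(x)R_\nu P$, for which $\Tr RF=Z_D/2$. Each product $R_\nu^\dagger R_{\nu'}$ is a unit Dirac matrix times a colour matrix of trace $2\delta_{\nu\nu'}$. The operator $Y$ is trivial in colour, and the Dirac trace of $Y^{-1}(x,x)$ is at most $4n_0/g$. Hence
\[
\Tr Y^{-1}R^\dagger R\le\frac{8n_0}gZ_D=\frac{2Z_D}{3G}.
\]
The Cauchy--Schwarz inequality now gives $(Z_D/2)^2\le(2Z_D/3G)\Tr YFF^\dagger$, that is,
\[
\frac{3G}8\,Z_D\le\Tr YFF^\dagger .
\]
For $G_D\le3G/8$, Eq.~(\ref{budget}) therefore makes the right-hand side of Eq.~(\ref{diff}) non-negative. \hfill$\Box$

\medskip\noindent{\it Proof of Theorem 1.} It remains to check the hypotheses of Lemma 2. For $y>\mu$,
\[
c(y)\le\frac{1.01\,\mu}{y^2-\mu^2}+\frac{0.21}\mu .
\]
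With $v=y/\mu$, this amounts to
\[
0.21v^2-0.5v+0.3\ge0,\qquad0.21v^3-v^2+0.8v+1\ge0 .
\]
The quadratic has negative discriminant. The minimum of the cubic for $v\ge1$ lies at $v\simeq2.705$ and exceeds $0.003$. Lemma 1 then gives $[c(|h|)]_x\le1.01\mu t+0.21/\mu$, which settles case (a).

In case (b) we write $\tilde c=\sqrt{\tau+\mu^2\tau^2}$ with $\tau=1/(y^2-\mu^2)$. This is an increasing concave function of $\tau$. Jensen's inequality and Lemma 1 give $[\tilde c(|h|)]_x\le\sqrt{t+\mu^2t^2}$. \hfill$\Box$

\medskip
Without the 6-fermion term the bound can be expressed through a meson mass. For $K=0$, Eq.~(\ref{gap}) is solved by the vacuum constituent mass $m_s^*$. With $E_p=\sqrt{p^2+m_s^{*2}}$, the mass of the pseudoscalar $\bar ss$ mode of the functional (\ref{energy}) follows from the usual pole condition \cite{klevansky}
\begin{equation}
g\;\overline{E_p\big/\big(E_p^2-m_{\eta_s}^2/4\big)}=1 .
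\label{pole}
\end{equation}
If this has no root below $2m_s^*$, we set $m_{\eta_s}=2m_s^*$.

\medskip\noindent{\bf Theorem 2.} {\it Let $K=0$, with arbitrary $\Lambda$, $G$, $G_V$ and current masses. In every sufficiently large box, inequality (\ref{main}) holds for all admissible states if $G_D\le3G/8$ and $0<\mu<m_{\eta_s}/2$. For states with all $\Delta_\nu=0$ it holds in the larger range}
\[
0<\mu<\frac{m_s^*}2+\frac{m_{\eta_s}^2}{8m_s^*}.
\]

\noindent{\it Proof.} Now $|h|=E_p$. The function $g\,\overline{E_p/(E_p^2-\mu^2)}$ increases with $\mu$ from the value $1-m_s/m_s^*$. It is thus below one for $\mu<m_{\eta_s}/2$, and Lemma 2 gives the first statement.

For the second, choose $0<\mu'<m_{\eta_s}/2$ such that $2\mu<m_s^*+\mu'^2/m_s^*$. Then $2\mu<y+\mu'^2/y$ for all $y\ge m_s^*$. This implies $c(y)\le y/(y^2-\mu'^2)$, and Lemma 2 applies again. \hfill$\Box$

\medskip
The threshold at half a meson mass resembles Cohen's QCD inequality for the onset of baryonic matter \cite{cohen}. Here it holds in the presence of an arbitrary light quark background. If the model is fitted to the lattice value $m_{\eta_s}\simeq688$~MeV \cite{dowdall}, each strange quark costs at least 344~MeV, however the other parameters are chosen.

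For $K>0$ we use the three parameter sets of Ref.~\cite{ratti}, which come from Refs.~\cite{rehberg} (set 1), \cite{hatsuda} (set 2) and \cite{klimt} (set 3). All have $G\Lambda^2=3.67$, so that $g=0.74370$. Table~\ref{tab1} gives values of $a$, $b$ and $\mu$ that satisfy the conditions of Theorem 1, and each computed entry can be checked from the closed formulas (\ref{defs}). In all three cases $a(b-a)<0.3$. The same values of $\mu$ apply for every $G_V\ge0$, for any light current masses and for any smaller $K\ge0$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
&{\bf set 1}&{\bf set 2}&{\bf set 3}\\
\hline
$\Lambda$ (MeV)&602.3&631.4&750\\
$m_s$ (MeV)&140.7&135.7&87\\
$K\Lambda^5$&12.36&9.29&8.54\\
$m_u^*$ (MeV), from Ref.~\cite{ratti}&367.7&335.5&361\\
\hline
$J_-$&0.2336&0.2149&0.1160\\
$J_+$&0.4874&0.4057&0.2913\\
$a$&0.761&0.733&0.561\\
$b$&1.144&1.050&0.930\\
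$L$&1.5725&1.4982&1.4318\\
$J_-+gu_-$&0.7617&0.7334&0.5613\\
$J_++gu_+$&1.1428&1.0484&0.9281\\
\hline
case (a): $\mu$ (MeV)&{\bf 369}&{\bf 375}&{\bf 322}\\
$\kappa$&0.8428&0.8660&0.7999\\
$t$&1.6100&1.6439&1.9529\\
$g(1.01\mu t+0.21/\mu)$&0.9958&0.9963&0.9936\\
\hline
case (b): $\mu$ (MeV)&{\bf 312}&{\bf 314}&225\\
$\kappa$&0.8590&0.8825&0.8243\\
$t$&1.3302&1.3528&1.5689\\
$g\sqrt{t+\mu^2t^2}$&0.9992&0.9993&0.9951\\
\hline
\end{tabular}
\end{center}
\caption{Guaranteed cost $\mu$ of a strange quark, without (a) and with (b) strange pairing. Entries without units have $\Lambda=1$. Values in bold have $3\mu>930$~MeV.}
\label{tab1}
\end{table}

Consider now a strangelet with baryon number $A$ and strangeness fraction $R_s=N_s/3A$, where $0<R_s<1$. Its partner has baryon number $A_*=(1-R_s)A$, and Eq.~(\ref{main}) gives
\begin{equation}
\frac EA\ \ge\ (1-R_s)\frac{E_*}{A_*}+3\mu R_s .
\label{EA}
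\end{equation}
If $E/A<3\mu$, the partner has a strictly lower energy per baryon than the strangelet. Two conclusions follow.

First, the Bodmer--Witten window is empty at every baryon number whenever $3\mu>930$~MeV. A strangelet below 930~MeV per baryon would imply a non-strange state that lies lower still, and this is just what the hypothesis forbids. If the non-strange states lie above 930~MeV, an unpaired strangelet with $R_s=1/3$ has $E/A\ge989$, $995$ and $942$~MeV for the three sets. For sets 1 and 2, and for $K=0$ with the physical $\eta_s$ mass, the window stays empty under any pairing of the scalar diquark type with $G_D\le3G/8$. This includes CFL and crystalline pairing. The stable strangelets of Ref.~\cite{kiriyama}, obtained with massless quarks and $G_D>0.44\,G$, lie outside these hypotheses.

Second, for sets 1 and 2 in case (a) we have $\mu>m_u^*$, and no input from nuclear physics is needed. A dilute gas of light quarks has $E/A\to3m_u^*<3\mu$. Every strangelet therefore lies above either its partner or this gas, so no choice of size, shape or shell filling makes it the state of lowest energy per baryon. There is no conflict with Ref.~\cite{yasui}, where both kinds of droplet are held inside an imposed wall and lie above $3m_u^*$.

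The absence of absolutely stable strange matter in the NJL model, previously found numerically for uniform matter, is thus a theorem for admissible mean field states of every size and shape in the cases listed above. The bound has limits. It is too weak to close the window for set 3 with strange pairing. It does not cover kaon condensates, Coulomb energies or corrections to the mean field. Nor does it decide whether a finite droplet could be metastable against strong decay, since extending the hyperon comparison of Ref.~\cite{ratti} to such droplets would require a sharper estimate, including one for the light quarks.

\end{document}
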